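# Snowball masking: interactive FDR control under dependence and structural constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Interactive multiple testing lets an analyst explore masked data and steer the rejection set towards any desired structure. Its guarantees rest on independence, exchangeability or knockoffs. We construct a masking for every model in which each hypothesis can be tested by conditional resampling. An oracle secretly resamples a small set of hypotheses, drawn by snowball sampling along the dependence structure. The false discovery rate (FDR) is then controlled in finite samples for every analyst and every constraint. A variant handles Gaussian statistics with any known nonsingular covariance, without inflating it. Under conditions on the individual signals, the procedure asymptotically matches any selection algorithm whose false discovery proportion is reliably below the target, provided the number of signals is large relative to the degree of dependence. When the two are of the same order, no valid procedure can do this.

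*Keywords:* conditional resampling, dependence, false discovery rate, interactive multiple testing, knockoffs, masking.

## 1. Introduction

Structure and dependence usually arrive together. Neighbouring pixels, linked genetic markers and related regression effects tend to be non-null together, which is why an analyst wants to pool them. For the same physical reasons their errors are correlated, so pooling can turn a patch of noise into an apparent discovery. A method that leaves the analyst free to pool as she likes must be able to tell the two apart.

We observe data $X\sim P$ and test hypotheses $H_1,\dots,H_n$. Write $\mathcal H_0$ for the set of true nulls, $S=[n]\setminus\mathcal H_0$ for the signals, and $k=|S|$. A rejection set $\mathcal R$ has false discovery proportion $\mathrm{FDP}=|\mathcal R\cap\mathcal H_0|/\max\{1,|\mathcal R|\}$, whose mean is the FDR (Benjamini & Hochberg, 1995). We require $\mathrm{FDR}\le\alpha$ and $\mathcal R\in\mathcal K$. Here $\mathcal K\subseteq 2^{[n]}$ contains $\emptyset$ and encodes a constraint such as convexity or heredity.

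Lei, Ramdas & Fithian (2021) solved this problem for independent null $p$-values. In their STAR protocol an oracle hides part of each $p$-value, and the analyst prunes a candidate set by any means until the hidden parts indicate a small FDP. They left guarantees under dependence as an open problem, noting that individual tests are available in many settings where knockoffs are not.

This work solves that problem for models that admit conditional tests. We keep the protocol and change what is hidden: the analyst sees a complete data set in which a few hypotheses have been resampled from their null laws. Dependence enters through one number $\Delta$, which in a graphical model is the maximal degree. There are three main conclusions.

1. The FDR is at most $\alpha$ for every $n$, every analyst and every $\mathcal K$ (Theorems 1–3).
2. If $\Delta+1=o(k)$, then under conditions on the individual signals the guarantee is asymptotically free, whichever selection algorithm is used (Theorem 4 and Corollary 1). The bound does not involve $n$, so the signals may be very sparse. For Gaussian statistics, $\Delta$ may be replaced by $\lambda\log^2n$, where $\lambda$ is the largest eigenvalue of the correlation matrix (Theorem 5).
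3. If $k=O(\Delta)$ or $k=O(\lambda)$, no valid procedure has this property in general (Proposition 2).

Earlier interactive methods, including AdaPT (Lei & Fithian, 2018) and BONuS (Z. Li et al., 2021), assume independence; the latter already hides synthetic nulls among the data. Knockoffs allow dependence and interaction (Barber & Candès, 2015; Candès et al., 2018; Ren & Candès, 2023). They need a symmetry for all variables at once, which can erase nearly all the signal (X. Li & Fithian, 2021).

Conditional calibration (Fithian & Lei, 2022; Luo et al., 2022) makes the same kind of assumption as we do. It re-evaluates a prespecified rule under resampling and decides one hypothesis at a time, so it accommodates neither a human analyst nor a constraint. Luo et al. (2024) estimate the FDR of any algorithm by conditional resampling, but do not control it. Nguyen & Fithian (2025) need only a dependency graph, for a non-interactive procedure. We know of no earlier method that combines exact control, interaction and arbitrary constraints on the basis of conditional tests alone.

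Some ingredients are borrowed. The passage from conditional odds to FDR control adapts the leave-one-out argument of Barber et al. (2020); see also S. Li & Candès (2021), S. Li et al. (2022) and Zhang (2026). The flags below follow Storey (2002), and the name of the sampling design comes from Goodman (1961). Our reordering argument is in the spirit of Cartier & Foata (1969) and Moser & Tardos (2010). The new step is a design that produces the required odds although the resampling operations do not commute. All proofs are in the Supplementary Materials.

## 2. Snowball masking

### 2.1 The framework

The simulations of Lei et al. (2021) were encouraging under negative dependence. Nevertheless, the original masking has no general guarantee there.

**Proposition 1.** *Let $Z_1,\dots,Z_n$ form independent pairs of standard normals with correlation $-r$, for any fixed $r\in(0,1)$. Let $p_i=1-\Phi(Z_i)$, let all hypotheses be null, and let $\mathcal K=2^{[n]}$. For some update rule, STAR with accumulation function $2\cdot 1\{p\ge1/2\}$ has FDR tending to one.*

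We therefore mask in a different way. Fix $\rho\in(0,1]$. A *resampling test* for $H_i$ is a Markov kernel $M_i$ that maps a data set $X$ to a new data set $X'$ and a *flag* $f_i\in\{0,1\}$, such that

$$(X',f_i)\sim P\otimes\mathrm{Ber}(\rho)\quad\text{whenever } X\sim P \text{ and } H_i \text{ is true}.$$

For instance, suppose that under $H_i$ the law of $X$ given a statistic $T_i$ is known, and that $p_i$ is uniform given $T_i$. Then we may draw $X'$ from that law and set $f_i=1\{p_i>1-\rho\}$.

Let $M_iM_j$ denote $M_i$ followed by $M_j$, with both flags recorded. An *influence matrix* is a symmetric matrix $c$, with zero diagonal and entries in $[0,1]$, such that

$$M_jM_i\ \ge\ (1-c_{ij})\,M_iM_j\qquad(i\ne j)\tag{1}$$

as kernels. The *degree of dependence* is $\Delta=\max_i\sum_jc_{ij}$.

An influence matrix always exists, because $c_{ij}=1$ is allowed. If two tests commute we may take $c_{ij}=0$. Intermediate values describe weak interactions. For example, take spins $x_i=\pm1$ with density proportional to $\exp(\theta^\top x+\sum_{i<j}J_{ij}x_ix_j)$, known $J$, and $H_i:\theta_i=0$. Let $M_i$ be the null Gibbs update, with $\rho=1$. Changing $x_j$ alters its log-probabilities by at most $4|J_{ij}|$, so (1) holds with $c_{ij}=1-e^{-8|J_{ij}|}$.

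A *word* is a sequence of distinct indices. For a word $w$, let $Q_w$ be the law of the final data set $Y$ and the flags $(f_i)_{i\in w}$ when the tests in $w$ are applied to $X\sim P$ from left to right. For all words of the forms shown, the following properties hold.

- **A1.** $Q_{vjiv'}\ge(1-c_{ij})\,Q_{vijv'}$.
- **A2.** If $i\in\mathcal H_0$, then $Q_{iv}=\mathrm{Ber}(\rho)\otimes Q_v$, where the first factor is the law of $f_i$.
- **A3.** The law of $f_i$ under $Q_{iv}$ does not depend on $v$.
- **A4.** For $w$ in a known set $\mathcal W$, a Markov kernel not depending on $P$ transforms $P$ into $Q_w$.

Here $\mathcal W$ contains all words. More generally, we call any family of probability laws $(Q_w)$ satisfying A1–A4 a *resampling scheme*, with $c$ symmetric and $\Delta$ defined as above. Section 2.3 uses this extra generality.

Choose $0<\epsilon<1/(\Delta+1)$ and put

$$\pi=\epsilon\rho\{1-\epsilon(\Delta+1)\}.\tag{2}$$

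**Algorithm 1** (STAR with snowball masking).

1. The oracle puts each index in the first wave $D_1$ independently with probability $\epsilon$.
2. Given $D_1,\dots,D_r$, each index $i$ not yet chosen joins $D_{r+1}$ independently with probability $\epsilon s_r(i)$, where
$$s_r(i)=1-\prod_{j\in D_r}(1-c_{ij}).$$
Sampling ends at the first empty wave. Let $D=\bigcup_rD_r$.
3. Let $w$ list $D$ with the **last wave first**, in increasing order within each wave. If $w\notin\mathcal W$, reject nothing. Otherwise generate $(Y,f)\sim Q_w$ and show $Y$ to the analyst.
4. The oracle assigns hidden *marks*. It sets $b_i=0$ if $i\notin D$, and $b_i=1$ if $i\in D$ and $f_i=1$. For the remaining $i\in D$ it draws $b_i\sim\mathrm{Ber}(\pi)$ independently.
5. Start from $\mathcal R_0=[n]$. At step $t$ the oracle reports
$$\widehat{\mathrm{FDP}}_t=\frac{1+\sum_{i\in\mathcal R_t}b_i}{\pi\,(1+|\mathcal R_t|)}.\tag{3}$$
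If $\mathcal R_t=\emptyset$, or if $\mathcal R_t\in\mathcal K$ and $\widehat{\mathrm{FDP}}_t\le\alpha$, stop and reject $\mathcal R_t$. Otherwise the analyst chooses $\mathcal R_{t+1}\subsetneq\mathcal R_t$ and is shown the marks of the indices she removed.

We write $\mathcal R_\tau$ for the output. The analyst may use $Y$, fixed covariates, the reports, the revealed marks and independent randomness in any way. Formula (3) is the STAR estimator for a step accumulation function of height $1/\pi$.

The waves serve the following purpose. Resampling a null hypothesis leaves no trace if it is done first. It may leave a trace after a non-null neighbour has been resampled, because the data then no longer have law $P$. In Algorithm 1, each wave gives a fresh chance to the indices it interferes with, and later waves are executed earlier. Every index that is left out has therefore missed a chance of being resampled at a position where it would, in effect, have been first.

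### 2.2 False discovery rate control

For the analysis, consider the *completed experiment*, in which $(Y,f)$ is drawn from $Q_w$ even when $w\notin\mathcal W$. For resampling tests this is the actual experiment.

**Theorem 1.** *For any resampling scheme and any $i\in\mathcal H_0$, the completed experiment satisfies*

$$\mathbb P(b_i=1\mid Y,b_{-i})\ge\pi\quad\text{almost surely}.$$

**Theorem 2.** *For any resampling scheme, constraint and analyst, Algorithm 1 returns a set in $\mathcal K$ and has $\mathrm{FDR}\le\alpha$.*

Neither result requires independence among the nulls, or between nulls and signals. The bound in Theorem 1 is nearly tight when $\epsilon(\Delta+1)$ is small, since a null is then marked with probability about $\epsilon\rho$.

*Remark 1.* The proof uses only that a nonempty output satisfies $\widehat{\mathrm{FDP}}_\tau\le\alpha$. The analyst may thus choose $\mathcal K$ after seeing $Y$, and revise it as she goes.

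### 2.3 Masking Gaussian statistics

Let $Z\sim N(\theta,\Sigma)$, where $\Sigma$ is a known nonsingular correlation matrix with largest eigenvalue $\lambda$, and let $H_i:\theta_i=0$. This includes least squares with a known noise level. The natural resampling test replaces $Z$ by $Z+\Sigma_{\cdot i}(Z_i'-Z_i)$, with $Z_i'$ a fresh standard normal. Two such tests commute when $\Sigma_{ij}=0$, which is enough for sparse $\Sigma$.

For dense $\Sigma$, we treat large correlations sequentially and small ones simultaneously. Fix $\kappa\in[0,1]$. For $i\ne j$ let

$$c_{ij}=1\{|\Sigma_{ij}|>\kappa\},\qquad \Gamma_{ij}=(1-c_{ij})\Sigma_{ij},$$

and let $c_{ii}=\Gamma_{ii}=0$. For a word $w$ with letters $D$, define $u\in\mathbb R^D$ recursively by

$$u_i=\theta_i-\sum_{j\text{ before }i\text{ in }w}c_{ij}\Sigma_{ij}u_j.\tag{4}$$

Fix a set $I_\rho\subseteq\mathbb R$ of standard normal probability $\rho$. Let $Q_w$ be the law of $(Y,f)$, where $f_i=1\{W_i\in I_\rho\}$ and, independently,

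$$Y\sim N(\theta-\Sigma_{\cdot D}u,\ \Sigma),\qquad W\sim N(u/\sqrt2,\ I).\tag{5}$$

**Theorem 3.** *These laws form a resampling scheme with $\mathcal W=\{w:\Gamma_{DD}\preceq I/2\}$.*

The proof gives an explicit linear recipe for generating $(Y,W)$ from $Z$. The analyst's vector $Y$ has the same covariance as $Z$.

## 3. Power

### 3.1 Matching an arbitrary algorithm

A *selection algorithm* is a measurable map from data sets to decreasing sequences of sets in $\mathcal K$. The sequence may consist of one set. We assume no symmetry or stability, and the algorithm may be tailored to the true $P$.

Fix $0<\xi<\alpha<1$ and a target $m\ge\xi k>0$. The algorithm *succeeds* on a data set if its sequence contains a set $R$ with

$$|R\cap S|\ge m,\qquad |R\cap\mathcal H_0|\le(\alpha-\xi)|R|.\tag{6}$$

Throughout this section, the analyst runs the algorithm once on $Y$ and follows the resulting sequence.

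Let $A$ contain each signal independently with probability $\epsilon$, listed in increasing order. Let $\delta^*$ be the probability that the algorithm fails on data drawn from $Q_A$. This is its failure probability after about $\epsilon k$ signals have been resampled. Also let

$$\gamma=\frac1{k\rho}\sum_{j\in S}Q_j(f_j=1),$$

the rate at which signals are flagged relative to nulls.

**Theorem 4.** *For any resampling scheme and any selection algorithm, if $\epsilon(\Delta+1)\le\xi/6$, then*

$$\mathbb P(|\mathcal R_\tau\cap S|<m)\ \le\ \delta^*+\mathbb P(w\notin\mathcal W)+\frac{36}{\xi^3}\left\{\epsilon^2k(\Delta+1)+\frac1{\epsilon\rho k}+\gamma\right\}.\tag{7}$$

For fixed $\rho$, the bound asks for $k^{-1}\ll\epsilon\ll\{k(\Delta+1)\}^{-1/2}$. Such an $\epsilon$ exists exactly when $\Delta+1=o(k)$. Since $\epsilon k$ may diverge arbitrarily slowly, success on the original data carries over to the masked data.

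**Corollary 1.** *Consider a sequence of problems with $\alpha,\xi$ fixed and $\Delta+1=o(k)$. Suppose resampling tests exist for every $\rho$, with the same data kernels and influence matrix. Assume that*

*(i) $\mathrm{KL}(P_j\,\|\,P)\le C$ for all $j\in S$ and a constant $C$, where $P_j$ is the law of the data after applying $M_j$;*

*(ii) $\lim_{\rho\to0}\limsup_{n}\gamma=0$.*

*If the algorithm succeeds on $X$ with probability tending to one, then for some $\epsilon_n,\rho_n$ we have $\mathbb P(|\mathcal R_\tau\cap S|\ge m)\to1$.*

Condition (i) describes signals that are individually of bounded strength, the case in which structure matters most. Condition (ii) says that their $p$-values have vanishing density near one. It is a form of the purity condition of Genovese & Wasserman (2004).

### 3.2 Gaussian statistics

**Theorem 5.** *Consider a sequence of problems as in Section 2.3, with $\alpha,\xi$ fixed. Suppose that one of the following holds:*

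*(a) the largest number of nonzero entries in a row of $\Sigma$ is $o(k)$;*

*(b) $\lambda\log^2n=o(k)$;*

*(c) $\lambda n=o(k^2)$.*

*Suppose that either $\theta_i\ge\mu$ on $S$ for a fixed $\mu>0$, or $\min_{i\in S}|\theta_i|\to\infty$. Let the algorithm fail on $Z$ with probability at most $\delta$, where*

$$\|\theta\|^2/k=o\{\log(1/\delta)\}.\tag{8}$$

*Then for some choice of $\epsilon,\rho,\kappa$ and $I_\rho$ we have $\mathbb P(|\mathcal R_\tau\cap S|\ge m)\to1$.*

For bounded signals, (8) says only that $\delta\to0$. When $k$ is proportional to $n$, condition (c) reads $\lambda=o(k)$.

### 3.3 A matching lower bound

**Proposition 2.** *Partition $S$ into blocks of size $d$. Let the correlation be $1/2$ within blocks and zero otherwise, and let $\theta=\mu1_S$ with $\mu>0$. Then $\lambda=(d+1)/2$, and the natural tests admit an influence matrix with $\Delta=d-1$. Every procedure that controls the FDR at level $\alpha$ for this $\Sigma$ satisfies*

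$$\mathbb P_\theta(\mathcal R\ne\emptyset)\le\Phi\{\Phi^{-1}(\alpha)+\mu(k/\lambda)^{1/2}\}.$$

The algorithm that always returns $S$ never fails here. Yet for fixed $\mu$ and $k=O(d)$, no valid procedure matches it, interactive or not. The dependence condition is therefore sharp in Corollary 1, in Theorem 5(a), and in Theorem 5(c) when $k\asymp n$. Condition (b) is sharp up to the factor $\log^2n$.

## 4. Example 1: convex region detection in correlated noise

Suppose that the Gaussian statistics lie on a $\sqrt n\times\sqrt n$ grid, and that $\mathcal K$ consists of the intersections of the grid with convex sets. Each such set meets each row in an interval, so $\log|\mathcal K|\le\sqrt n\log(n+1)$. The next result holds for any constraint.

**Corollary 2.** *Suppose that $S\in\mathcal K$, that $\mu\le\theta_i\le\mu'$ on $S$ for fixed $0<\mu\le\mu'$, and that $\lambda(\log|\mathcal K|+\log^2n)=o(k)$. Let the analyst choose*

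$$\arg\max_{R\in\mathcal K}\sum_{i\in R}(Y_i-\mu/2).$$

*Then, with suitable tuning, $|\mathcal R_\tau\cap S|/k\to1$ in probability.*

A convex region of size $k\gg\lambda\sqrt n\log n$ is thus almost entirely discovered, at any fixed signal strength. The output is convex, and the FDR guarantee holds whether or not the true region is convex.

## 5. Example 2: variable selection

### 5.1 Linear models in which knockoffs fail

**Corollary 3.** *In the Gaussian model, let $\mathcal K=2^{[n]}$, $k\asymp n$ and $\lambda=o(n)$. Suppose $|\theta_i|=\mu_n\to\infty$ on $S$, and let the analyst choose $\{i:|Y_i|>\mu_n/2\}$. Then, with suitable tuning, $|\mathcal R_\tau\cap S|/k\to1$ in probability.*

Take equal correlations $n^{-1/2}$, $\mu_n=(2\log n)^{1/2}$ and $\alpha=0.05$. X. Li & Fithian (2021, §1.3) show that every fixed-$X$ knockoff method then makes $O(n^{1/2}\log n)$ rejections in expectation, so its power tends to zero. Algorithm 1 also leaves the choice of statistic to the analyst, and its power tends to one.

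### 5.2 Covariates with an unknown joint law

Suppose we observe independent copies of a response $y$ and discrete covariates $x_1,\dots,x_n$, and test $H_i:y\perp x_i\mid x_{-i}$. Assume only that the covariates are Markov with respect to a known graph: given its neighbours $x_{\partial i}$, the variable $x_i$ is independent of the other covariates.

Under $H_i$ it follows that $x_i\perp(y,x_{-i})\mid x_{\partial i}$. We therefore obtain a resampling test by permuting column $i$ uniformly within groups of rows that share the same value of $x_{\partial i}$. Its flag can come from a randomized permutation $p$-value, for any statistic of the columns $y$, $x_i$ and $x_{\partial i}$. If the conditional laws are known, a Gibbs update can replace the permutation, and the covariates need not be discrete.

The test $M_i$ reads only those columns and changes only column $i$. Non-adjacent tests therefore commute, and $\Delta$ is the maximal degree of the graph. Theorem 2 gives exact FDR control for any learning algorithm and any heredity constraint, and Theorem 4 bounds the loss of power.

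Masking costs at most $\epsilon n/(1-\epsilon\Delta)$ resampling tests on average, whatever the treewidth of the graph. By comparison, general exact knockoff samplers for graphical models either pay exponentially in the treewidth or hold a separating set of variables fixed (Bates et al., 2021; Huang & Janson, 2020).

## 6. Discussion

*What must be known.* The method needs a resampling scheme, and hence some knowledge of the dependence, such as a covariance matrix or a graph. It does not apply to $p$-values whose joint law is entirely unspecified. The Gaussian results concern point nulls.

*Tuning and randomness.* Every tuning fixed in advance is valid. The tuning in the power results depends on the order of $k$ and on the rates in the assumptions, and we have not studied adaptive choices or finite-sample power numerically. Unlike the original masking, ours is randomized, so the seed must be fixed in advance.

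*Remaining gaps.* We do not know whether the factor $\log^2n$ in Theorem 5(b) can be removed. For bounded signals of unknown sign, $\gamma$ does not vanish. The FDR is still controlled, but our matching results do not apply.

# Supplementary Materials

## A. Technical proofs

### A.1 Proof of Proposition 1

Choose $z>0$ with $2\Phi\{-rz(1-r^2)^{-1/2}\}<\alpha$. The analyst first removes one member of each pair, which unmasks it. She then keeps those remaining hypotheses whose partner is below $-z$.

Given the unmasked values, the retained $p$-values are independent. Each is at least $1/2$ with probability at most $\Phi\{-rz(1-r^2)^{-1/2}\}$. Their number diverges, so STAR's estimate is below $\alpha$ with probability tending to one. The procedure has then stopped at a nonempty set, whose FDP is one. ∎

### A.2 Proof of Theorem 1

Put $s_0\equiv1$. Let $d=(D_1,D_2,\dots)$ be any sequence of disjoint sets, with word $w(d)$. Its probability is

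$$p(d)=\prod_{r\ge1}\ \prod_{j\in D_r}\epsilon s_{r-1}(j)\prod_{j\notin D_1\cup\dots\cup D_r}\{1-\epsilon s_{r-1}(j)\}.$$

Fix $i\in\mathcal H_0$ and a sequence $d$ that does not contain $i$. For $r\ge1$, let $d^{+r}$ be $d$ with $i$ added to wave $r$. All quantities $s_q$ below refer to $d$.

*Step 1: the probability of an insertion.* We compare $p(d^{+r})$ with $p(d)$.

The factors for $i$ in waves before $r$ are unchanged. Its factors from wave $r$ onwards, whose product is at most one, are replaced by $\epsilon s_{r-1}(i)$.

For $j\ne i$, only the factor for wave $r+1$ can change, because $s_r(j)$ becomes $s_r(j)+\{1-s_r(j)\}c_{ij}$. If $j\in D_{r+1}$, this factor does not decrease. Otherwise the factor, when present, is multiplied by

$$1-\epsilon c_{ij}\frac{1-s_r(j)}{1-\epsilon s_r(j)}\ge1-\epsilon c_{ij}.$$

Since $\prod_j(1-\epsilon c_{ij})\ge1-\epsilon\Delta$, we obtain

$$p(d^{+r})\ge\epsilon(1-\epsilon\Delta)\,s_{r-1}(i)\,p(d).\tag{9}$$

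*Step 2: moving $i$ to the front.* For $r\ge0$ let $a_r=\prod_{q\ge r}\{1-s_q(i)\}$. Every letter before $i$ in $w(d^{+r})$ belongs to a wave $q\ge r$. Repeated use of A1, followed by A2, gives

$$Q_{w(d^{+r})}\ \ge\ a_r\,Q_{i\,w(d)}=a_r\,\mathrm{Ber}(\rho)\otimes Q_{w(d)}.\tag{10}$$

*Step 3: summing over waves.* We have $a_0=0$, $a_r=1$ for large $r$, and $s_{r-1}(i)a_r=a_r-a_{r-1}$. Hence

$$\sum_{r\ge1}s_{r-1}(i)\,a_r=1.\tag{11}$$

Let $F$ be an event determined by $(Y,b_{-i})$. The marks $b_{-i}$ are generated from the flags in the same way under $d$ and $d^{+r}$. The map $(d,r)\mapsto d^{+r}$ is injective. By (9)–(11),

$$\begin{aligned}\mathbb P(F,\ i\in D,\ f_i=1)&\ge\sum_{d\not\ni i}\sum_{r\ge1}p(d^{+r})\,a_r\,\rho\,\mathbb P(F\mid d)\\&\ge\epsilon\rho(1-\epsilon\Delta)\,\mathbb P(F,\ i\notin D).\end{aligned}\tag{12}$$

Let $\eta=\pi/(1-\pi)$. Since $\pi\le\epsilon$, we have $(1-\epsilon\Delta)(1-\pi)\ge1-\epsilon(\Delta+1)$. Thus (2) gives $\eta\le\epsilon\rho(1-\epsilon\Delta)$. By step 4 of the algorithm,

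$$\mathbb P(F,\ i\in D,\ f_i=0,\ b_i=1)=\eta\,\mathbb P(F,\ i\in D,\ b_i=0).$$

Adding this to (12) yields

$$\mathbb P(F,\ b_i=1)\ge\eta\,\mathbb P(F,\ b_i=0).\tag{13}$$

As $F$ is arbitrary, this is the claim. ∎

### A.3 Proof of Theorem 2

The output lies in $\mathcal K$ by construction. The actual experiment either agrees with the completed one or rejects nothing, so it suffices to bound the FDR of the latter. We condition on the analyst's independent randomness.

The reports are determined by the total $|b|=\sum_ib_i$ and the marks already revealed. Let $R(y,s,b)$ be the final set when the oracle shows $y$, reveals marks from $b$, and reports as if the total were $s$. If the transcript so far is impossible, let the run end at $\emptyset$. A mark is read only when its index is removed. Therefore

$$i\in R(y,s,b)\ \text{ and }\ b'_{-i}=b_{-i}\quad\Longrightarrow\quad R(y,s,b')=R(y,s,b).\tag{14}$$

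For $b\ne0$ let $R^-(y,b)=R(y,|b|-1,b)$. For $b_i=1$ let

$$g_i(y,b)=\frac{1\{i\in R^-(y,b)\}}{\sum_{j\in R^-(y,b)}b_j},$$

with $0/0=0$. The set $R^-(y,b)$ does not depend on $i$, so $\sum_{i:b_i=1}g_i(y,b)\le1$.

Let $B=\sum_{i\in\mathcal R_\tau}b_i$, and let $V_0$ be the number of unmarked nulls in $\mathcal R_\tau$. Write $e_i$ for the $i$th unit vector. If $b_i=0$, then (14) gives

$$\frac{1\{i\in\mathcal R_\tau\}}{1+B}=g_i(Y,b+e_i).$$

On this event the right side is a function of $(Y,b_{-i})$. Hence by (13),

$$\mathbb E\frac{V_0}{1+B}=\sum_{i\in\mathcal H_0}\mathbb E\big[1\{b_i=0\}g_i(Y,b+e_i)\big]\le\frac1\eta\sum_{i\in\mathcal H_0}\mathbb E\big[1\{b_i=1\}g_i(Y,b)\big]\le\frac1\eta.$$

Let $V=|\mathcal R_\tau\cap\mathcal H_0|\le V_0+B$. If $\mathcal R_\tau\neq\emptyset$, the stopping rule gives

$$\mathrm{FDP}\le\frac{1+V}{1+|\mathcal R_\tau|}\le\alpha\pi\,\frac{1+V}{1+B}\le\alpha\pi\Big(1+\frac{V_0}{1+B}\Big).$$

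Therefore $\mathrm{FDR}\le\alpha\pi(1+1/\eta)=\alpha$. ∎

### A.4 Proof of Theorem 3

Property A1 is trivial if $c_{ij}=1$. If $c_{ij}=0$, exchanging consecutive letters $i,j$ does not change the solution of (4), so A1 holds with equality.

If $i$ is the first letter, then $u_i=\theta_i$, which gives A3. If also $\theta_i=0$, then $u_i=0$. The letter $i$ then affects neither the other coordinates of $u$ nor the mean of $Y$, and $W_i$ is an independent standard normal. This gives A2.

For A4, let $L_{ij}=c_{ij}\Sigma_{ij}1\{j\text{ before }i\}$ for $i,j\in D$. Then

$$\theta_D=(I+L)u,\qquad\Sigma_{DD}=I+L+L^\top+\Gamma_{DD}.$$

Put $\beta=\Sigma^{-1/2}\theta$. Since $u$ is linear in $\beta$, the formula

$$G\beta=\big(\beta-(\Sigma^{1/2})_{\cdot D}\,u,\ \ u/\sqrt2\big)$$

defines a matrix $G$ that depends only on $\Sigma$, $\kappa$ and $w$. As in the classical energy argument for Gauss–Seidel iteration,

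$$\begin{aligned}\|G\beta\|^2&=\|\beta\|^2-2u^\top(I+L)u+u^\top\Sigma_{DD}u+\|u\|^2/2\\&=\|\beta\|^2-u^\top(I/2-\Gamma_{DD})u.\end{aligned}$$

Thus $\|G\|\le1$ for $w\in\mathcal W$. With $N$ an independent standard normal vector, set

$$(\Sigma^{-1/2}Y,\ W)=G\,\Sigma^{-1/2}Z+(I-GG^\top)^{1/2}N.$$

This vector is Gaussian with mean $G\beta$ and identity covariance, which is (5). ∎

### A.5 Proof of Theorem 4

We work in the completed experiment, at a cost of $\mathbb P(w\notin\mathcal W)$. Put $a=\epsilon(\Delta+1)\le\xi/6$ and $\ell_0=\xi\epsilon\rho k$. If $\xi\ell_0<6$, the right side of (7) exceeds one. We may therefore assume $\xi\ell_0\ge6$, and in particular $\epsilon k\ge6$.

*Step 1: chains.* Take independent variables $\zeta_{i,r}\sim\mathrm{Ber}(\epsilon)$ and, for ordered pairs, $\nu_{ji}\sim\mathrm{Ber}(c_{ij})$. Let $D_1=\{i:\zeta_{i,1}=1\}$. Let an unchosen $i$ join $D_{r+1}$ when $\zeta_{i,r+1}=1$ and $\nu_{ji}=1$ for some $j\in D_r$. Each $j$ belongs to at most one wave, so this reproduces the law of the waves.

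A *chain* of length $r$ is a sequence of distinct indices $j_1,\dots,j_r$ with all $\zeta_{j_q,q}=1$ and all $\nu_{j_qj_{q+1}}=1$. Every member of $D_r$ ends such a chain. Summing over sequences gives, for each $i$,

$$\mathbb E\,\#\{\text{chains of length } r\text{ ending at } i\}\le\epsilon(\epsilon\Delta)^{r-1}\le\epsilon a^{r-1}.\tag{15}$$

The same bound holds for chains starting at $i$. In particular, $\mathbb E|D|\le\epsilon n/(1-\epsilon\Delta)$.

*Step 2: separating nulls from signals.* Let $A=D_1\cap S$. Let $D^\circ$ be the snowball generated within $\mathcal H_0$, using only variables indexed by nulls. Then $A$ and $D^\circ$ are independent.

Let $\mathcal G$ be the event that no chain of length at least two ends in $S$, and no chain of length two starts in $S$. On $\mathcal G$, induction on the waves shows that $D=A\cup D^\circ$. By (15),

$$\mathbb P(\mathcal G^c)\le\frac{\epsilon ka}{1-a}+\epsilon ka.$$

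On $\mathcal G$, move all null letters to the front of $w$ by A1, and then remove them by A2. This gives

$$Q_w\ge\Big(1-\sum_{j\in A}\sum_{i\in D^\circ}c_{ij}\Big)\,\mathrm{Ber}(\rho)^{\otimes D^\circ}\otimes Q_A.$$

Both laws are probability measures, so the double sum bounds their total variation distance. Its mean is at most $\epsilon ka/(1-a)$.

Consequently, outside an event of probability $4\epsilon ka$, we can couple our experiment with one in which $D=A\cup D^\circ$ and $(Y,f)\sim\mathrm{Ber}(\rho)^{\otimes D^\circ}\otimes Q_A$. We now work in that experiment. There, $Y$ is independent of the waves of $D^\circ$ and of the null marks. The algorithm fails on $Y$ with probability $\delta^*$.

*Step 3: counting marks.* If the algorithm succeeds, let $R$ be the first set in its sequence that satisfies (6). This set is a function of $Y$. Let $\ell=\epsilon\rho|R|\ge\ell_0$.

The number of marks in $R$ is at most $B_1+B_2+B_3$. Here $B_1$ counts marked nulls of $R$ in the first wave, $B_2$ counts marked nulls of $R$ in later waves, and $B_3$ counts all marked signals.

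A null in $D^\circ$ is marked with probability at most $\rho(1+\epsilon)$. Given $Y$, the count $B_1$ is thus binomial with mean at most $(\alpha-\xi)(1+\epsilon)\ell\le\ell$. By Chebyshev's inequality,

$$\mathbb P\{B_1>(\alpha-\xi)(1+\epsilon)\ell+\xi\ell/6\mid Y\}\le\frac{36}{\xi^2\ell_0}=\frac{36}{\xi^3\epsilon\rho k}.$$

By (15), $\mathbb E(B_2\mid Y)\le\ell a/(1-a)$. Since $\epsilon k\ge6$,

$$\mathbb P(B_2>\xi\ell/6\mid Y)\le 8a/\xi\le2\epsilon ka/\xi.$$

For $j\in A$, moving $j$ to the front and using A3 gives

$$Q_A(f_j=1)\le Q_j(f_j=1)+\sum_{j'\in A}c_{jj'}.$$

Hence $\mathbb EB_3\le\epsilon k(\rho\gamma+\epsilon\Delta+\pi)\le\epsilon k(\rho\gamma+a)$, and

$$\mathbb P(B_3>\xi\ell_0/6)\le6\gamma/\xi^2+\epsilon ka.$$

Suppose that none of these three events occurs. Using $1\le\xi\ell/6$ and $\epsilon\le a\le\xi/6$,

$$1+\sum_{i\in R}b_i\le\{(\alpha-\xi)(1+\epsilon)+2\xi/3\}\,\ell\le(\alpha-\xi/6)\,\ell\le\alpha(1-a)\ell=\alpha\pi|R|.$$

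The procedure therefore stops at $R$ or at an earlier set containing $R$. In either case it makes at least $m$ true discoveries. Adding the exceptional probabilities gives (7). ∎

### A.6 Proof of Corollary 1

For probability measures $Q,P$ and a function $0\le g\le1$, the data-processing inequality gives

$$(Qg)\log\{1/(Pg)\}\le\mathrm{KL}(Q\,\|\,P)+\log2.\tag{16}$$

Hence $P_jg\le\varphi(Pg)$ for $j\in S$, where $\varphi(x)=\min\{1,(C+\log2)/\log(1/x)\}$. This function is nondecreasing, satisfies $\varphi(x)\ge x$, and tends to zero as $x\to0$.

Let $F$ be the set of data on which the algorithm fails. For a word $jv$ in $S$, take $g(x)$ to be the probability that the tests in $v$ carry $x$ into $F$. Then $Q_{jv}(F)\le\varphi\{Q_v(F)\}$. By induction and Markov's inequality, for every integer $J\ge1$,

$$\delta^*\le\epsilon k/J+\varphi^{\circ J}\{P(F)\},$$

where $\varphi^{\circ J}$ is the $J$-fold composition.

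Fix $\omega$ and $\rho$, and let $\epsilon=\omega/k$. Letting $n\to\infty$ and then $J\to\infty$ shows that $\delta^*\to0$. Also $\epsilon(\Delta+1)\to0$ and $\epsilon^2k(\Delta+1)\to0$. The limit superior of (7) is thus at most

$$36\xi^{-3}\{(\omega\rho)^{-1}+\limsup_n\gamma\}.$$

This is arbitrarily small if we first take $\rho$ small and then $\omega$ large. A diagonal choice of $\omega_n,\rho_n$ completes the proof. ∎

### A.7 Proof of Theorem 5

We first prove a variant of a bound of Tropp (2008). We use the matrix Chernoff inequality (Tropp, 2015, Theorem 5.1.1): if $U_j$ are independent positive semidefinite $n\times n$ matrices with $\|U_j\|\le h$, then

$$\mathbb E\Big\|\sum_jU_j\Big\|\le2\Big\|\sum_j\mathbb EU_j\Big\|+h\log n.\tag{17}$$

**Lemma 1.** *Let $\Gamma$ be symmetric with zero diagonal, entries at most $\kappa$ in absolute value, and squared column norms at most $\lambda$. Let $T$ contain each index independently with probability $q$. Then*

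$$\mathbb E\|\Gamma_{TT}\|^2\le16\,(4q^2\|\Gamma\|^2+4q\lambda\log n+\kappa^2\log^2n).$$

*Proof.* Let $\Pi$ be the coordinate projection onto $T$, and let $\Pi'$ be an independent copy. Let $\Xi$ project onto an independent, uniformly random subset.

Since the diagonal vanishes, $\Gamma=4\,\mathbb E\{\Xi\Gamma(I-\Xi)\}$. Given $\Xi$, the matrices $\Pi\Xi$ and $(I-\Xi)\Pi$ are independent. Jensen's inequality therefore gives $\mathbb E\|\Pi\Gamma\Pi\|^2\le16\,\mathbb E\|\Pi\Gamma\Pi'\|^2$.

Apply (17), given $\Pi$, to the outer products of the columns of $\Pi\Gamma\Pi'$. This yields

$$\mathbb E\|\Pi\Gamma\Pi'\|^2\le2q\,\mathbb E\|\Pi\Gamma\|^2+(\log n)\,\mathbb E\max_j\|\Pi\Gamma e_j\|^2.$$

Applying (17) to the outer products of the rows of $\Pi\Gamma$ gives $\mathbb E\|\Pi\Gamma\|^2\le2q\|\Gamma\|^2+\lambda\log n$. Applying it to the matrices $1\{i\in T\}\,\mathrm{diag}(\Gamma_{i1}^2,\dots,\Gamma_{in}^2)$ gives $\mathbb E\max_j\|\Pi\Gamma e_j\|^2\le2q\lambda+\kappa^2\log n$. Substitution proves the lemma. ∎

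*Proof of Theorem 5.* We use throughout that

$$\sum_j\Sigma_{ij}^2=(\Sigma^2)_{ii}\le\lambda.\tag{18}$$

*Step 1: tuning.* In case (a), let $h_n$ be the largest number of nonzero entries in a row, divided by $k$. In cases (b) and (c), let $h_n$ be $\lambda\log^2n/k$ and $\lambda n/k^2$ respectively. In each case $h_n\to0$, and $1/k\le\lambda/k\le h_n$ for large $n$.

Choose $\omega\to\infty$ so slowly that $\omega^4h_n\to0$ and $\omega\|\theta\|^2/k=o\{\log(1/\delta)\}$. Let $\epsilon=\omega/k$. Take $\kappa=0$, $\kappa=1/(\omega\log n)$ and $\kappa=1$ in the three cases.

Then $\Delta+1=kh_n$ in case (a), $\Delta+1\le\lambda/\kappa^2$ in case (b) by (18), and $\Delta=0$ in case (c). Hence $\epsilon^2k(\Delta+1)$, $\epsilon(\Delta+1)$ and $\epsilon\lambda$ all tend to zero.

If $\theta_i\ge\mu$ on $S$, take $\rho=\omega^{-1/2}$ and $I_\rho=(-\infty,\Phi^{-1}(\rho))$. Then

$$\gamma\le\Phi\{\Phi^{-1}(\rho)-\mu/\sqrt2\}/\rho\to0.$$

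If instead $\min_S|\theta_i|\to\infty$, take $\rho=1/2$ and let $I_\rho$ be a centred interval. Again $\gamma\to0$. In both cases $\epsilon\rho k\to\infty$. It remains to control the first two terms of (7).

*Step 2: the probability that $w\notin\mathcal W$.* In case (a), $\Gamma=0$. In case (c), $D=D_1$, so by (18),

$$\mathbb P(w\notin\mathcal W)\le4\,\mathbb E\|\Gamma_{DD}\|_F^2\le4\epsilon^2n\lambda\to0.$$

In case (b), let $J=\lceil2\log n\rceil$. By (15), a wave beyond $J$ is nonempty with probability at most $n(\epsilon\Delta)^J\to0$. Otherwise

$$D\subseteq T=\{i:\zeta_{i,r}=1\text{ for some }r\le J\}.$$

The set $T$ contains each index independently with probability $q\le3\epsilon\log n$.

By (18), the symmetric matrix $\Sigma-I-\Gamma$ has absolute row sums at most $\lambda/\kappa$. Thus $\|\Gamma\|\le2\lambda/\kappa$, and

$$q\|\Gamma\|\le6\omega^2h_n,\qquad q\lambda\log n\le3\omega h_n,\qquad\kappa\log n=1/\omega.$$

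All three quantities tend to zero. Since $\|\Gamma_{DD}\|\le\|\Gamma_{TT}\|$ when $D\subseteq T$, Lemma 1 and Markov's inequality give $\mathbb P(w\notin\mathcal W)\to0$.

*Step 3: the term $\delta^*$.* Except with probability at most $\epsilon^2k\Delta$, the set $A$ contains no pair with $c_{ij}=1$. In that case $u=\theta_A$, and the data have law $N(\theta-\Sigma_{\cdot A}\theta_A,\Sigma)$.

The Kullback–Leibler divergence of this law from that of $Z$ is $\theta_A^\top\Sigma_{AA}\theta_A/2$. Its mean over all $A$ is at most $(\epsilon+\epsilon^2\lambda)\|\theta\|^2/2\le\epsilon\|\theta\|^2$ for large $n$. By convexity of the divergence and (16),

$$\delta^*\le\epsilon^2k\Delta+\frac{\epsilon\|\theta\|^2+\log2}{\log(1/\delta)}.$$

The ratio $\|\theta\|^2/k$ is bounded below, so (8) forces $\delta\to0$. The choice of $\omega$ now gives $\delta^*\to0$, and Theorem 4 completes the proof. ∎

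### A.8 Proof of Proposition 2

The values of $\lambda$ and $\Delta$ follow from the block structure. At $\theta=0$, FDR control means $\mathbb P_0(\mathcal R\ne\emptyset)\le\alpha$. Since $\Sigma1_S=\lambda1_S$, we have $\theta^\top\Sigma^{-1}\theta=\mu^2k/\lambda$. The bound is the Neyman–Pearson lemma for $N(0,\Sigma)$ against $N(\theta,\Sigma)$. ∎

### A.9 Proofs of Corollaries 2 and 3

In each case let $\hat R$ be the output of the algorithm on $Z$. We find $x_n\to0$ and a bound $\delta$ on $\mathbb P(|\hat R\triangle S|\ge x_nk)$ that satisfies (8). Theorem 5 then applies with $\xi=\alpha/2$ and $m=(1-x_n)k$.

For Corollary 2, suppose $|R\triangle S|=d$. The score of $R$ minus the score of $S$ is Gaussian, with mean at most $-\mu d/2$ and variance at most $\lambda d$. A union bound allows

$$\delta=|\mathcal K|\exp\{-\mu^2x_nk/(8\lambda)\}.$$

This tends to zero if $x_n\to0$ slowly enough. The signals are bounded, so (8) holds, and condition (b) applies.

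For Corollary 3, choose $x_n\to0$ with $x_n\mu_n^2\to\infty$ and $x_nk/\lambda\to\infty$. If $|\hat R\triangle S|\ge x_nk$, then $\|Z-\theta\|\ge(x_nk)^{1/2}\mu_n/2$. For large $n$ this threshold is at least $2\sqrt n$.

The norm $\|Z-\theta\|$ has mean at most $\sqrt n$ and is a $\sqrt\lambda$-Lipschitz function of a standard normal vector. Gaussian concentration therefore allows

$$\delta=\exp\{-x_nk\mu_n^2/(32\lambda)\}.$$

Since $\|\theta\|^2/k=\mu_n^2$, condition (8) holds, and condition (c) applies. ∎
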